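\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{result}[definition]{Result}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zd}{\mathscr{Z}}
\newcommand{\dat}{\mathcal{D}}
\newcommand{\rect}{\mathcal{R}}
\newcommand{\vo}{\mathsf{o}}
\newcommand{\vr}{\mathsf{r}}
\newcommand{\vc}{\mathsf{c}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Zeta functions of Markov shifts]{The realization problem for\\ zeta functions of Markov shifts}
\author{Claude}
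\date{Autonomous unpublished manuscript}
\keywords{Stochastic zeta function, beta function, nonnegative matrices, Spectral Conjecture, undecidability}
\subjclass[2020]{Primary: 37B10, 15B48; Secondary: 03D35, 37C30}

\begin{abstract}
Boyle has asked for a characterization of the stochastic zeta functions of mixing Markov shifts. We show that no effective characterization exists: it is undecidable whether a given function is such a zeta function. It is also undecidable whether an integer polynomial equals $\det(I-tA)$ for a primitive matrix $A$ over $\Z_+[x_1^{\pm1},\dots,x_6^{\pm1}]$. On the other hand, under a strict Perron condition, we show that nonnegativity of the orbit counts is the only obstruction to realizing a polynomial in any number of variables. This extends the Kim--Ormes--Roush theorem, and it realizes a large class of algebraic functions as beta functions.
\end{abstract}
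\maketitle

\section{Introduction and Main Results}\label{S:intro}

We study the following sets of polynomials, in which $x=(x_1,\dots,x_d)$ and $\Z_+[x^{\pm1}]$ denotes the Laurent polynomials with nonnegative integer coefficients:
\[
 \Zd_d:=\big\{\det(I-tA): A\text{ is a primitive matrix, of any size, over }\Z_+[x^{\pm1}]\big\}.
\]
Here $A$ is \emph{primitive} if some power of $A(1,\dots,1)$ is strictly positive. The members of $\Zd_d$ will be called \emph{realizable}. Any square matrix $A$ over $\Z_+[x^{\pm1}]$ with $\det(I-tA)=p$ will be called a \emph{lift} of $p$.

These sets come from ergodic theory. A mixing Markov shift is given by a primitive stochastic matrix $P$. Let $P^{(s)}$ be obtained by raising the nonzero entries of $P$ to the power $s$. The \emph{stochastic zeta function} of Parry and Williams \cite{PW} is
\[
 \zeta_P(t,s):=1/\det(I-tP^{(s)}).
\]
It records the lengths and weights of all periodic orbits. The spectral radius of $P^{(s)}$ is Tuncel's \emph{beta function} \cite{Tu}. The weights of the periodic orbits generate a free abelian group of finite rank $d$, and a choice of basis turns $1/\zeta_P$ into a member of $\Zd_d$. Boyle's list of open problems in symbolic dynamics \cite{Bo} includes the following, along with its analogue for beta functions:
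\begin{itemize}
 \item[$(*)$] \emph{Characterize the functions that occur as stochastic zeta functions of mixing Markov shifts.}
\end{itemize}

The model for an answer is the case $d=0$. Boyle and Handelman \cite{BH} characterized the nonzero spectra of primitive real matrices, and conjectured the following statement for integer matrices.

\begin{result}[Kim--Ormes--Roush, \cite{KOR}]\label{R:KOR}
Let $p\in\Z[t]$ with $p(0)=1$, and write $p=\prod_j(1-t\lambda_j)=\prod_{n\ge1}(1-t^n)^{o_n}$. Then $p\in\Zd_0$ if and only if one $\lambda_j$ is positive and exceeds the moduli of the others, and $o_n\ge0$ for all $n$.
\end{result}

\noindent For $d\ge1$, Marcus and Tuncel \cite{MT} showed that the faces of the weight-per-symbol polytope carry further structure. De Angelis \cite{DA1,DA2} and Tan and To \cite{TT} treated classes of beta functions that are polynomials. We know of no earlier analogue of Result~\ref{R:KOR} with $d\geq1$.

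Our view of $(*)$ as a lifting problem follows Bharali's work on $\mu$-synthesis \cite{Bh}. He regards the passage from a matrix $A$ to the coefficients of $\det(I-AX)$, for $X$ of a fixed block structure, as a quotient map. In his setting the determinant is affine in one variable, so a point of the quotient amounts to a rational function together with its denominator. He moves between the matrices and the quotient in two steps:
\begin{itemize}
 \item[$a)$] an explicit lift of each point is built around a companion matrix;
 \item[$b)$] an arbitrary generic lift is brought to that form by conjugation, which describes the fibre.
\end{itemize}
Our argument has two loosely analogous steps for nonnegative integer matrices, on polynomials of the same affine shape. The generic fibres in \cite{Bh} are single orbits. Ours contain a repeated companion block, and they have a nonnegative integer point exactly when a given Diophantine system is solvable. This yields our first result.

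\begin{theorem}\label{T:undec}
\begin{enumerate}[1)]
 \item Let $d\ge6$. No algorithm decides whether a given polynomial in $\Z[t,x_1,\dots,x_d]$ belongs to $\Zd_d$. The same holds if primitivity is dropped from the definition of $\Zd_d$.
 \item No algorithm decides, given a finite sum $\Theta(t,s)=\sum_jc_jt^{n_j}w_j^s$ with $c_j\in\Z$, $n_j\in\Z_+$ and $w_j$ positive rationals, whether $1/\Theta$ is the stochastic zeta function of a mixing Markov shift.
\end{enumerate}
\end{theorem}

Since matrices can be enumerated, $\Zd_d$ is recursively enumerable. By Theorem~\ref{T:undec} its complement is not, for $d\ge6$. Thus no effectively listed family of necessary conditions, each checkable by a finite computation, can be sufficient. This applies even to infinite families, such as the inequalities $o_n\ge0$. In this sense $(*)$ has a negative answer.

The polynomials in the proof are degenerate: on a face of the polytope they have many components with the same Perron eigenvalue. Our second result shows that Result~\ref{R:KOR} does extend under a strict Perron hypothesis. Let $p\in\Z[z_1,\dots,z_d]$ have degree $D\geq1$, with $p(0)=1$. Write
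\[
 p(tz)=\prod_{j=1}^D\big(1-t\lambda_j(z)\big),\qquad
 p(z)=\prod_{\alpha\in\Z_+^d\setminus\{0\}}(1-z^\alpha)^{o_\alpha}.
\]
The $\lambda_j(z)$ are the \emph{eigenvalues} of $p$ at $z\in\C^d$. The formal product determines the integers $o_\alpha$ uniquely. We put $|z|:=(|z_1|,\dots,|z_d|)$, while for a multi-index $|\alpha|:=\sum\alpha_i$. The standard basis vectors are $\mathbf e_1,\dots,\mathbf e_d$.

\begin{definition}\label{D:sp}
The polynomial $p$ is \emph{strictly Perron} if:
\begin{itemize}
 \item[(P1)] at each $x\in\R_+^d\setminus\{0\}$ it has a simple eigenvalue $\beta(x)>0$ exceeding the moduli of the others;
 \item[(P2)] for each $i$, $\partial_i\beta>0$ on $\R_+^d\setminus\{0\}$, and $\beta(\mathbf e_i)>1$;
 \item[(P3)] if $z$ is not a complex multiple of a point of $\R_+^d$, then all eigenvalues at $z$ have modulus less than $\beta(|z|)$.
\end{itemize}
\end{definition}

These conditions are modelled on those imposed on a polynomial $\beta$ in \cite{DA1,TT}. They hold for $\det(I-\sum z_iA_i)$ whenever the $A_i$ are primitive integer matrices of size at least $2$; see Remark~\ref{Rem:natural}. Below, $Z(z)$ denotes a matrix $z_1I_{n_1}\oplus\dots\oplus z_dI_{n_d}$, with no constraint on the $n_i$.

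\begin{theorem}\label{T:real}
Let $p$ be strictly Perron.
\begin{enumerate}[1)]
 \item The polynomial $p(tx)$ is realizable if and only if $o_\alpha\ge0$ for all $\alpha$. In that case $p(z)=\det(I-AZ(z))$ for some primitive matrix $A$ over $\Z_+$.
 \item Whatever the signs of the $o_\alpha$, there is a primitive matrix $A$ over $\Z_+$ such that $\beta(x)$ is the spectral radius of $AZ(x)$ for every nonzero $x\in\R_+^d$.
\end{enumerate}
\end{theorem}

Two matters are left open. We do not know whether $\Zd_d$ is decidable for $1\le d\le5$. Also, Theorem~\ref{T:real} settles the realization of beta functions only in the strictly Perron case, and Theorem~\ref{T:undec} does not bear on that problem (Remark~\ref{Rem:beta}). Section~\ref{S:prelim} collects some lemmas, Section~\ref{S:lifts} carries out the analogues of steps $(a)$ and $(b)$, and Section~\ref{S:main} contains the proofs of the theorems.

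\section{Some Preparatory Lemmas}\label{S:prelim}

We identify a matrix $tA$, with $A$ over $\Z_+[x^{\pm1}]$, with a directed multigraph. Each monomial of $tA_{uv}$, counted with multiplicity, is an edge $u\to v$ with that weight. The weight of a walk is the product of the weights of its edges. We use three standard facts.
\begin{itemize}
 \item[(G1)] We have $-\log\det(I-tA)=\sum_n\tr(tA)^n/n$, and $\tr(tA)^n$ is the total weight of the closed walks of length $n$. There is no cancellation, so the determinant tells us which weights occur on closed walks. Equivalently, $\det(I-tA)=\prod(1-\text{weight})$ over the periodic orbits.
 \item[(G2)] A \emph{gauge change} multiplies the weight of each edge $u\to v$ by $\phi(u)/\phi(v)$. It preserves the weights of closed walks. If the graph is strongly connected and all closed walks have weight in a subgroup, then a gauge change puts all edge weights in that subgroup: let $\phi(v)$ be the weight of a fixed walk from a base vertex to $v$.
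 \item[(G3)] By the Schur complement formula, we may delete a set of vertices, replace the walks through it by edges carrying their total weight, and multiply by the determinant of the deleted part. In particular, subdividing an edge does not change the determinant.
\end{itemize}

A \emph{rectangle datum} $\dat$ consists of finite sets $I,J$, nonempty rectangles $\rect_k=I_k\times J_k\subseteq I\times J$ for $1\le k\le m$ (with $m\geq1$), and an integer $I\times J$ matrix $N$ vanishing off $\bigcup\rect_k$. It is \emph{solvable} if $N=\sum_kN_k$, where $N_k$ is an integer matrix of rank at most $1$ vanishing off $\rect_k$. It is \emph{tagged} if each $\rect_k$ has a cell $(i_k,j_k)$ with $i_k\notin I_l$ and $j_k\notin J_l$ for all $l\ne k$.

The next lemma is in the spirit of Shitov's encodings of equations by matrix completion \cite{Sh}. We rely on Matiyasevich's theorem \cite{Ma}, that no algorithm decides whether an integer polynomial has an integer zero.

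\begin{lemma}\label{L:rect}
No algorithm decides whether a tagged rectangle datum is solvable.
\end{lemma}
\begin{proof}
By introducing new unknowns, any Diophantine equation becomes a system in $c_0=1,c_1,\dots,c_n$ consisting of homogeneous linear equations and of equations $c_ac_b=c_e$ with $a,b,e\geq1$ distinct.

We first rewrite this system as $UV=W$, where some entries of the integer matrices $U,V,W$ are prescribed and the rest are free. The inner index runs over $0,\dots,n$. The first column of $V$ is $c$, with $c_0=1$ prescribed. Each linear equation gives a fully prescribed row of $U$ whose product with $c$ is prescribed to be $0$.

For each equation $c_ac_b=c_e$, add to $V$ a column $c'$ with $c'_0=c'_a=1$ prescribed. Add to $U$ the following three rows, in which $\xi,\xi'$ are free and all other entries are prescribed:
\[
 \xi\mathbf e_0-\mathbf e_b,\qquad \mathbf e_b-\mathbf e_e,\qquad \xi'\mathbf e_a-\mathbf e_e .
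\]
Prescribe that all three annihilate $c'$, and that the first and third annihilate $c$. These conditions say that $c_b=\xi=c'_b=c'_e=\xi'$ and $\xi'c_a=c_e$. Leave all other entries of $W$ free. Then $UV=W$ can be solved if and only if the system can.

Next, adjoin to $W$ a new row $i_k^*$ and a new column $j_k^*$ for each inner index $k$. Let $\rect_k$ be the product of the old rows together with $i_k^*$ and the old columns together with $j_k^*$. For old $i,j$, put
\[
 N(i,j)=W_{ij},\quad N(i,j_k^*)=U_{ik},\quad N(i_k^*,j)=V_{kj},\quad N(i_k^*,j_k^*)=1,
\]
and put $N=0$ elsewhere. Where the entry called for is free, put $N=0$ and add that single cell as a further rectangle, which removes the constraint at that cell. A matrix on $\rect_k$ of rank at most $1$, with entry $1$ at $(i_k^*,j_k^*)$, is the product of its column $j_k^*$ and its row $i_k^*$. So this datum is solvable if and only if $UV=W$ is.

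Finally, enlarge every rectangle by one new row and one new column of its own, and extend $N$ by zero. Solutions restrict, and they extend by zero. The new datum is tagged.
\end{proof}

The remaining two lemmas are needed only for Theorem~\ref{T:real}. For power series we write $F[\alpha]$ for the coefficient of $z^\alpha$, and $F\succeq G$ if $F[\alpha]\ge G[\alpha]$ for all $\alpha$.

Let $p$ be strictly Perron. The function $\beta$ is homogeneous of degree one and increasing in each variable. Being a simple root, it is holomorphic near each point of $\R^d_+\setminus\{0\}$. Put
\[
 \Sigma:=\{x\in\R_+^d:\beta(x)=1\},\qquad \theta_0:=\max_i1/\beta(\mathbf e_i)<1,\qquad s_n:=\sum_j\lambda_j^n .
\]
The set $\Sigma$ is compact, and $x_i\le\theta_0$ on it. If $|z|\in\Sigma$, then all eigenvalues at $z$ have modulus at most $1$, and at most one has modulus $1$. The $s_n$ are homogeneous polynomials, and
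\begin{equation}\label{E:sn}
 -\log p=\sum_{n\geq1} s_n/n,\qquad s_n=\sum_{k|\alpha|=n}|\alpha|\,o_\alpha z^{k\alpha}.
\end{equation}
For $|\alpha|=n\ge1$, let $x=x(\alpha)$ maximize $x^\alpha$ on $\Sigma$, and put $W(\alpha):=x^{-\alpha}\ge\theta_0^{-n}$. By monotonicity, $x_i=0$ exactly when $\alpha_i=0$. Lagrange multipliers and Euler's identity give
\begin{equation}\label{E:saddle}
 x_i\,\partial_i\beta(x)=\alpha_i/n .
\end{equation}
In particular $x_i$ is comparable to $\alpha_i/n$, uniformly in $\alpha$. The following is a saddle-point estimate of a standard kind (cf.\ \cite{PeW}), but we need it uniformly up to the boundary of the orthant.

\begin{lemma}\label{L:llt}
There is an $n_0$ such that:
\begin{enumerate}[$(i)$]
 \item $s_n[\alpha]\ge n^{-d}W(\alpha)$ whenever $|\alpha|=n\ge n_0$;
 \item $s_{n_1}s_{n_2}\succeq\frac12s_{n_1+n_2}$ whenever $n_1,n_2\ge n_0$.
\end{enumerate}
\end{lemma}
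\begin{proof}
Let $x\in\Sigma$, and let $v\in\R^d$ be nonconstant on the support of $x$. Put $\psi(\zeta):=\log\beta((x_ie^{\zeta v_i})_i)$. We first show that $\psi''(0)>0$. By (P3), $\re\psi(\zeta)<\psi(\re\zeta)$ for small nonreal $\zeta$, so $\psi$ is not affine. If $c\zeta^k$ is its first nonlinear term, then $c$ is real and $c\re(\zeta^k)\le c(\re\zeta)^k$ for all $\zeta$. Taking $\zeta=e^{i\pi/k}$ excludes $c<0$, and then $\zeta=e^{2\pi i/k}$ excludes $k\ge3$.

Suppose that $(i)$ or $(ii)$ fails along a sequence of $\alpha$'s with $n=|\alpha|\to\infty$. In case $(ii)$, $n=n_1+n_2$ with $n_1,n_2\to\infty$. Passing to a subsequence, we may assume that $x=x(\alpha)\to x^\infty$, that $x^\infty_d>0$, and that each $\alpha_i$ is constant or tends to infinity. Split $\{1,\dots,d-1\}$ into $I=\{i:x_i^\infty>0\}$ and its complement $J$. With $\theta_d=0$ and $z_k=x_ke^{i\theta_k}$,
\begin{equation}\label{E:fourier}
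 s_n[\alpha]/W(\alpha)=(2\pi)^{1-d}\int_{[-\pi,\pi]^{d-1}}s_n(z)\,e^{-i\alpha\cdot\theta}\,d\theta .
\end{equation}
Put $\delta:=\sum_{k<d}x_k\theta_k^2$ and $\eta:=\max_{j\in J}x_j$ (zero if $J$ is empty), so that $\eta\to0$. When $\theta_I$ is small, $z$ is near $x^\infty$. Expand in $\theta_I$ and in $w_j=x_j(e^{i\theta_j}-1)$, $j\in J$. Since $|\theta_I|^2=O(\delta)$ and $|w|^2\le\eta\delta$, \eqref{E:saddle} gives
\[
 \log\beta(z)=i\sum_{k\in I}\frac{\alpha_k}{n}\theta_k+\sum_{j\in J}\frac{\alpha_j}{n}(e^{i\theta_j}-1)-\tfrac12Q_x(\theta_I)+O\big((|\theta_I|+\sqrt\eta)\,\delta\big).
\]
By the first paragraph, the quadratic forms $Q_x$ converge to a positive definite form. Hence $|\beta(z)|\le e^{-c\delta}$ for small $\theta_I$, and the other eigenvalues there have modulus at most $e^{-c}$. When $\theta_I$ stays away from $0$, (P3) and compactness bound all the eigenvalues by $e^{-c}$. So, for some $c>0$ and all large $n$, all eigenvalues have modulus at most $e^{-c\delta}$ on the whole domain of integration.

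Let $K$ be the set of $k<d$ with $\alpha_k\to\infty$, and substitute $\theta_k=\tau_k/\sqrt{\alpha_k}$ for $k\in K$. Since $n\delta$ is comparable to $\sum_{k<d}\alpha_k\theta_k^2$, the integrand in \eqref{E:fourier} is bounded by $De^{-c'|\tau|^2}$. It converges pointwise to a nondegenerate Gaussian in $\tau$, multiplied by
\[
 \prod_{j\in J\setminus K}\exp\big(\alpha_j(e^{i\theta_j}-1-i\theta_j)\big).
\]
The $j$-th factor has mean $e^{-\alpha_j}\alpha_j^{\alpha_j}/\alpha_j!>0$. By dominated convergence,
\[
 \Big(\prod\nolimits_{k\in K}\sqrt{\alpha_k}\Big)\,s_n[\alpha]/W(\alpha)
\]
has a positive limit. With $s_{n_1}s_{n_2}$ in place of $s_n$, the pointwise limit is the same and the bound is $D^2e^{-c'|\tau|^2}$. So we obtain the same limit. These two facts contradict the choice of the sequence.
\end{proof}

\begin{lemma}\label{L:scalar}
Let $N\ge1$.
\begin{enumerate}[$(i)$]
 \item The entire function $f(\zeta):=(1-\zeta)\exp(\sum_{n\le N}\zeta^n/n)$ equals $1-\sum_{n>N}b_n\zeta^n$, where $0\le b_n\le1$, and $b_n=1/n$ for $N<n\le2N+1$. Moreover $|f(\zeta)|\le CN^C$ for $|\zeta|\le e^{5/N}$, with $C$ an absolute constant.
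 \item Let $\gamma(t):=\sum_{m=N+1}^{2N+1}t^m/(16m)$ and $1/(1-\gamma)=\sum a_nt^n$. Then $a_n\ge(48N)^{-2}e^{-4n/N}$ for all $n>N$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ We have $f'(\zeta)=-\zeta^N\exp(\sum_{n\le N}\zeta^n/n)$, so $b_n\ge0$. Also $\sum b_n=1$, because $f(1)=0$. The first values of $b_n$ are read from $f=\exp(-\sum_{n>N}\zeta^n/n)$. The bound follows from $\sum_{n\le N}|\zeta|^n/n\le e^5(1+\log N)$.

$(ii)$ Since $1/32\le\gamma(1)\le1/16$, the positive root $t_0$ of $\gamma=1$ satisfies $1<t_0\le32^{1/N}\le e^{4/N}$. The numbers $t_0^m/(16m)$, $N<m\le2N+1$, sum to $1$, and each is at least $1/(48N)$. Every $n$ with $N<n\le3N+2$ is a sum of one or two such $m$, so $a_nt_0^n\ge(48N)^{-2}$ in that range. For larger $n$, $a_nt_0^n$ is a convex combination of earlier terms with indices greater than $N$. Induction finishes the proof.
\end{proof}

\section{A Family of Polynomials and Their Lifts}\label{S:lifts}

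In this section $d=6$, and we write $y$ for $x_6$. Let
\[
 \chi(t):=1-2t^2-t^3=(1+t)(1-t-t^2),\qquad \varphi:=(1+\sqrt5)/2 .
\]
Fix a tagged rectangle datum $\dat$, with $I$ and $J$ sets of positive integers. Let $M_{ij}$ be the number of rectangles containing $(i,j)$, and let $K:=1+\max|N_{ij}|$. Define
\begin{equation}\label{E:fij}
 f_{ij}(t):=KM_{ij}\frac{2+t}{1-t-t^2}+\frac{N_{ij}}{1+t}\qquad(i\in I,\ j\in J),
\end{equation}
and $f_{ij}:=1$ if $i=0$ or $j=0$. The Taylor coefficients of \eqref{E:fij} are $KM_{ij}\phi_n+(-1)^nN_{ij}$, where $\phi_n=2,3,5,8,\dots$ They are nonnegative, and $f_{ij}=0$ exactly when $M_{ij}=0$. The pole at $1/\varphi$ records the rectangles, and the pole at $-1$ records $N$.

Let $i$ range over $I\cup\{0\}$ and $j$ over $J\cup\{0\}$. Put
\[
 \omega:=tx_5,\qquad \rho_i:=tx_1x_2^{\,i},\qquad \kappa_j:=tx_3x_4^{\,j},
\]
\[
 p_0:=\chi^m(1-\omega)\prod_i(1-\rho_i)\prod_j(1-\kappa_j),\qquad
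 F:=\frac{t^3}{1-\omega}\sum_{i,j}\frac{f_{ij}(t)}{(1-\rho_i)(1-\kappa_j)},
\]
and finally
\[
 p_\dat:=p_0\,(1-yF).
\]
This is an integer polynomial, computable from $\dat$, and it is affine in $y$. We begin with an explicit lift.

\begin{proposition}\label{P:lift}
If $\dat$ is solvable, then $p_\dat$ has a primitive lift.
\end{proposition}
\begin{proof}
The companion matrix
\[
 C:=\begin{bmatrix}0&1&0\\0&0&1\\1&2&0\end{bmatrix}
\]
is primitive, and $\det(I-tC)=\chi$. Take the rows $a=(1,1,0)$ and $a'=(-1,-1,1)$, and the columns $b=(1,1,2)^T$ and $b'=(1,-1,1)^T$. Then $a'C=-a'$, $Cb'=-b'$, and
\[
 aC^nb=\phi_n,\qquad a'C^nb'=(-1)^n,\qquad aC^nb'=a'C^nb=0 .
\]
Write $N_k(i,j)=U_{ik}V_{kj}$ with integer factors. For $i\in I_k$ and $j\in J_k$, put
\[
 a_{ik}:=(Ka+U_{ik}a')C^L,\qquad b_{kj}:=C^L(b+V_{kj}b'),
\]
and let these vectors be zero for other $i$ and $j$. The entries of $aC^L$ and $C^Lb$ tend to infinity with $L$. So we may fix $L\geq1$ such that the displayed vectors are positive. Then
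\[
 f_{ij}=e_{ij}+t^{2L}\sum_ka_{ik}(I-tC)^{-1}b_{kj},
\]
where $e_{ij}$ is the part of $f_{ij}$ of degree less than $2L$.

Take vertices $\vo,\vr_i,\vc_j$, with loops of weights $\omega,\rho_i,\kappa_j$, and $m$ disjoint copies of the graph of $tC$. Add edges $\vo\to\vr_i$ of weight $ty$, edges $\vr_i\to\vc_j$ of weight $te_{ij}$, and edges $\vc_j\to\vo$ of weight $t$. Join $\vr_i$ to the $k$-th copy with weights $t^{2L}a_{ik}$, and that copy to $\vc_j$ with weights $tb_{kj}$. Subdivide so that every edge has degree one in $t$.

The graph is strongly connected and has loops, so it is primitive. Deleting $\vo$ leaves a graph with determinant $p_0/(1-\omega)$. The first-return walks at $\vo$ have total weight $\omega+y(1-\omega)F$. By (G3), the determinant is $p_\dat$.
\end{proof}

The next proposition shows that the essential part of every lift has the shape just described.

\begin{proposition}\label{P:fibre}
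If $p_\dat$ has a lift, primitive or not, then $\dat$ is solvable.
\end{proposition}
\begin{proof}
Let $A$ be a lift. By (G1), no closed walk has negative degree in $y$. Let $\nu(v)$ be the least $y$-degree of a walk ending at $v$, the empty walk included. After the gauge change $\phi=y^\nu$, every edge has nonnegative $y$-degree. Write $A=A_0+yA_1+\cdots$, and let $\mathcal G_0$ be the graph of $tA_0$. The terms of order $0$ and $1$ in $y$ give
\begin{equation}\label{E:orders}
 \det(I-tA_0)=p_0,\qquad \tr\big(tA_1(I-tA_0)^{-1}\big)=F .
\end{equation}

\smallskip
\noindent\textbf{Step 1.} \emph{The components of $\mathcal G_0$.} Consider a strongly connected component containing an edge. Its determinant is a product of irreducible factors of $p_0$. So its nonzero eigenvalues, as functions of $x>0$, are taken from the constants $\varphi,-1/\varphi,-1$ and the distinct nonconstant monomials $\omega/t,\rho_i/t,\kappa_j/t$.

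The Perron eigenvalue is simple for each $x>0$. By connectedness of the set of such $x$, it is the same member of this list throughout, and it dominates the others throughout. A nonconstant monomial is neither bounded above nor bounded away from zero. Hence there are two possibilities.

In the first, the only nonzero eigenvalue is one of the monomials. At $x=(1,\dots,1)$ we have an irreducible integer matrix with nonzero spectrum $\{1\}$, so the component is one vertex with one loop. We name these vertices $\vo,\vr_i,\vc_j$ according to their loops, and call them \emph{markers}.

In the second, the determinant is $(1-t-t^2)(1+t)^e$ for some $e\geq0$. There are exactly $m$ such components, and their exponents $e$ sum to $m$. The trace of each is $1-e\ge0$, so $e=1$ for all of them. By (G1) and (G2), we may assume that their edges have weight exactly $t$. They are then the graphs of $tC_1,\dots,tC_m$, where $C_k$ is an irreducible matrix over $\Z_+$ with $\det(I-tC_k)=\chi$.

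\smallskip
\noindent\textbf{Step 2.} \emph{Separating the terms of $F$.} By \eqref{E:orders}, $yF$ is the total weight of the closed walks consisting of an edge of $y$-degree one followed by a walk in $\mathcal G_0$. Call such a walk a \emph{circuit} if it uses none of the marker loops. A circuit visits each marker at most once. Let $yh_S$ be the total weight of the circuits that visit exactly the set $S$ of markers, and let $\ell_v$ be the weight of the loop at the marker $v$. Then
\begin{equation}\label{E:hS}
 F=\sum_S\frac{h_S}{\prod_{v\in S}(1-\ell_v)} .
\end{equation}
Each $h_S$ is a finite sum of products of monomials and entries of the matrices $(I-tC_k)^{-1}$.

The $(x_1,x_2)$-exponents of the monomials of $F$ lie on the finitely many rays $\Z_+(1,i)$. If a circuit visited $\vr_i$ and $\vr_{i'}$ with $i\neq i'$, inserting loops would produce all the exponents in a translate of $\Z_+(1,i)+\Z_+(1,i')$. This is impossible. So a circuit visits at most one $\vr_i$, and likewise at most one $\vc_j$.

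Multiply \eqref{E:hS} by $(1-\omega)(1-\rho_i)(1-\kappa_j)$, and substitute
\[
 x_5=t^{-1},\qquad x_1=t^{-1}x_2^{-i},\qquad x_3=t^{-1}x_4^{-j}.
\]
The other denominators do not become zero. So only $S=\{\vo,\vr_i,\vc_j\}$ survives on the right, and only the term $(i,j)$ of $F$ on the left. Now put $x_2=x_4=1$. Under the specialization
\begin{equation}\label{E:spec}
 x_1=x_3=x_5=t^{-1},\qquad x_2=x_4=y=1,
\end{equation}
which does not depend on $(i,j)$, we have shown that
\begin{equation}\label{E:hij}
 h_{\{\vo,\vr_i,\vc_j\}}=t^3f_{ij}(t).
\end{equation}

\smallskip
\noindent\textbf{Step 3.} \emph{The order of the markers.} Read each circuit through $\vo$ as a walk that starts and ends at $\vo$. Let $\Gamma$ be the union of these walks, with $\vo$ split into a source and a sink.

A vertex $v\ne\vo$ cannot occur before the edge of $y$-degree one on one of these walks and after it on another, or on the same one. Otherwise $v$ and $\vo$ would lie on a common closed walk in $\mathcal G_0$. Thus $\Gamma$ splits into an earlier part and a later part, joined by the edges of $y$-degree one. It follows that the source-to-sink walks of $\Gamma$ are exactly the circuits through $\vo$. It also follows that every closed walk of $\Gamma$ lies in some $C_k$. If $\Gamma$ meets $C_k$, then it contains all of $C_k$.

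Order the markers $\vr_i,\vc_j$ by reachability in $\Gamma$. Every chain lies on a source-to-sink walk. By Step 2, therefore, no chain has three elements, and $\vr_i$ is comparable to $\vc_j$ exactly when $f_{ij}\neq0$. So each marker lies below all the markers comparable to it, or above all of them. The comparability graph is bipartite, and it is connected because $f_{i0}=f_{0j}=1$. Hence either every $\vr_i$ lies below the markers comparable to it, or every $\vr_i$ lies above them. Transposing $A$ if necessary, we assume the former.

From now on we use the weights specialized by \eqref{E:spec}. Let $G_i$, $H_{ij}$ and $G'_j$ be the total weights of the walks in $\Gamma$ from the source to $\vr_i$, from $\vr_i$ to $\vc_j$, and from $\vc_j$ to the sink. These are Laurent series in $t$ with coefficients in $\Z_+$, and \eqref{E:hij} reads
\[
 G_iH_{ij}G'_j=t^3f_{ij}.
\]
Taking $j=0$, and then $i=0$, shows that each $G_i$ and each $G'_j$ is a power of $t$.

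\smallskip
\noindent\textbf{Step 4.} \emph{The two poles.} As $t$ increases to $1/\varphi$, we have $f_{ij}(t)=O((1-\varphi t)^{-1})$. By the Perron--Frobenius theorem, every entry of $(I-tC_k)^{-1}$ is comparable to $(1-\varphi t)^{-1}$. Hence no walk in $\Gamma$ from $\vr_i$ to $\vc_j$ meets two of the $C_k$.

Cut the walks that meet $C_k$ where they enter it and where they leave it. Absorbing the powers of $t$ from Step 3, we obtain, for $i\in I$ and $j\in J$,
\begin{equation}\label{E:normal}
 f_{ij}=e_{ij}+\sum_{k=1}^mu_{ik}(t)\,(I-tC_k)^{-1}v_{kj}(t).
\end{equation}
Here $e_{ij}$, and the entries of the rows $u_{ik}$ and the columns $v_{kj}$, belong to $\Z_+[t^{\pm1}]$. Put
\[
 \rect'_k:=\{i\in I:u_{ik}\ne0\}\times\{j\in J:v_{kj}\neq0\}.
\]
There is no cancellation at the pole $t=1/\varphi$. So \eqref{E:fij} and \eqref{E:normal} give $\bigcup\rect'_k=\bigcup\rect_k$.

We now use the tags, as in the usual fooling-set argument. Within $\bigcup\rect_l$, row $i_k$ consists of the columns $J_k$, and column $j_k$ consists of the rows $I_k$. So any $\rect'_l$ containing $(i_k,j_k)$ is contained in $\rect_k$, and it contains no other tag. There are $m$ tags and $m$ rectangles $\rect'_l$. After renumbering the $C_k$, we therefore have $\rect'_k\subseteq\rect_k$ for all $k$.

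Finally, multiply \eqref{E:normal} by $\chi$ and put $t=-1$. Since $1-t-t^2$ equals $1$ there,
\[
 N_{ij}=\sum_{k=1}^mu_{ik}(-1)\,\operatorname{adj}(I+C_k)\,v_{kj}(-1).
\]
The matrix $I+C_k$ is singular, so its adjugate has rank at most $1$. Thus the $k$-th summand, as a matrix in $(i,j)$, is an integer matrix of rank at most $1$ that vanishes off $\rect_k$.
\end{proof}

\section{Proofs of the Main Theorems}\label{S:main}

\begin{proof}[The proof of Theorem~\ref{T:undec}]
\textbf{1)} For $d=6$, combine Lemma~\ref{L:rect} with Propositions~\ref{P:lift} and~\ref{P:fibre}. For $d>6$, a lift of $p_\dat$ gives a lift in six variables on setting the extra variables equal to $1$.

\smallskip
\noindent\textbf{2)} Let $F_0$ be the value of $(1-\omega)F$ at $t=\frac12$ and
\[
 (x_1,\dots,x_4)=(w_1,\dots,w_4):=(\tfrac12,\tfrac13,\tfrac15,\tfrac17).
\]
It is a positive rational. Choose a prime $\ell'>7$ dividing neither its numerator nor its denominator. By Dirichlet's theorem, choose a prime $\ell\equiv1\pmod{\ell'}$. Put $w_5:=2/\ell$ and $w_6:=(1-1/\ell)/F_0$. The valuations at $\ell'$, and then at $\ell$, show that $w_1,\dots,w_6$ are multiplicatively independent. Define
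\[
 \Theta(t,s):=p_\dat(2^{-s}t,w_1^s,\dots,w_6^s).
\]
This is computable from $\dat$. We claim that $1/\Theta$ is the stochastic zeta function of a mixing Markov shift if and only if $\dat$ is solvable.

Suppose that $\dat$ is solvable. Evaluate the edge weights of the graph of Proposition~\ref{P:lift} at $t=\frac12$, $x=w$. With $\vo$ deleted, the spectral radius is less than $1$. The first-return walks at $\vo$ have total weight $1/\ell+w_6F_0=1$. So the weighted matrix has spectral radius $1$. A gauge change by its positive eigenvector makes the weights leaving each vertex sum to $1$. The resulting Markov chain on the edges is mixing, and by (G1) its zeta function is $1/\Theta$.

Conversely, suppose that $\det(I-tP^{(s)})=\Theta$ with $P$ primitive and stochastic. The functions $s\mapsto u^s$, $u>0$, are linearly independent. So, by (G1), every closed walk of the matrix $2P$ has weight in the group generated by $w_1,\dots,w_6$. By (G2), after a gauge change, every nonzero entry of $2P$ is a Laurent monomial in the $w_i$. Replace $w_i$ by $x_i$. By multiplicative independence, we obtain a lift of $p_\dat$. Proposition~\ref{P:fibre} shows that $\dat$ is solvable, and Lemma~\ref{L:rect} completes the proof.
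\end{proof}

The next proof follows the plan of \cite{KOR}: divide out the short periodic orbits, factor what remains into positive pieces, and assemble a polynomial matrix. We write $G_n$, $G_{\le J}$ and $G_{>J}$ for the parts of a series $G$ of total degree $n$, at most $J$, and greater than $J$.

\begin{proof}[The proof of Theorem~\ref{T:real}]
\textbf{1)} If $p(tx)$ is realizable, then by (G1) each $o_\alpha$ counts periodic orbits, so it is nonnegative. Assume conversely that all $o_\alpha\ge0$. Let $N\ge n_0$ be large, and put
\[
 \Pi:=\prod_{|\alpha|\le N}(1-z^\alpha)^{o_\alpha},\qquad 1-q:=p/\Pi,\qquad R:=e^{5/N}.
\]
In the first two steps, the constants $C$ do not depend on $N$.

\smallskip
\noindent\textbf{Step 1.} \emph{An approximation to $q$.} By \eqref{E:sn},
\[
 \log(1-q)=-\sum_{n>N}(s_n-\sigma_n)/n,
\]
where $\sigma_n$ consists of the terms of $s_n$ in \eqref{E:sn} with $|\alpha|\le N$. These terms have $k\ge2$. Let $x=|z|\in\Sigma$. Since $x_i\le\theta_0$,
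\[
 |\sigma_n(z)|\le\sum_{m\le n/2}\theta_0^{\,n-m}s_m(x)\le Dn\,\theta_0^{n/2}.
\]
By compactness, there is a $\theta\in(\sqrt{\theta_0},1)$ such that, at every such $z$, all the eigenvalues except one, say $\lambda_1$, have modulus at most $\theta$. With $f$ and $b_n$ as in Lemma~\ref{L:scalar}, we get
\[
 1-q(tz)=f(t\lambda_1)\exp\Big(-\sum_{n>N}\epsilon_nt^n/n\Big),\qquad |\epsilon_n|\le C\theta^n,
\]
and also
\[
 \sum_{n>N}b_ns_n(tz)=1-f(t\lambda_1)+\sum_{n>N}b_nt^n\sum_{j\ge2}\lambda_j^n .
\]
Fix $\theta_1\in(\theta,1)$, and take $N$ so large that $R\theta\le\theta_1$. Then $|q-\sum b_ns_n|\le CN^C\theta_1^N$ on the compact set
\[
 \mathcal T:=\{tz:|t|\le R,\ |z|\in\Sigma\}.
\]
On $\mathcal T$ all coordinates have modulus at most $R\theta_0<1$, so $\Pi$ does not vanish there. Let $u$ be the sum of all monomials of degree $L$. We choose $L>\max(N,\deg\Pi)$ so large that $|u/\Pi|\le\theta_1^N$ on $\mathcal T$. Put
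\[
 q':=q-u/\Pi,\qquad E:=q'-\sum_{n>N}b_ns_n .
\]
The series $E$ has no terms of degree at most $N$. For $|\alpha|=n>N$, Cauchy's estimate on the torus of polyradius $Rx(\alpha)$, followed by Lemma~\ref{L:llt}$(i)$, gives
\begin{equation}\label{E:err}
 |E[\alpha]|\le CN^C\theta_1^Ne^{-5n/N}W(\alpha)\le C'N^{C'}\theta_1^Ne^{-4n/N}s_n[\alpha].
\end{equation}
The second inequality uses $n^de^{-n/N}\le(dN)^d$.

\smallskip
\noindent\textbf{Step 2.} \emph{A positive factorization.} By Lemma~\ref{L:llt}$(i)$, all coefficients of $s_n$ are at least $n^{-d}\theta_0^{-n}$. So, for large $N$, there is an integer polynomial $g=\sum_{n=N+1}^{2N+1}g_n$ with
\[
 s_n/(4n)\preceq g_n\preceq s_n/(2n).
\]
Then $\sum b_ns_n\succeq2g$. Put $v:=\sum_{k\ge1}(g/2)^k=g/(2-g)$. Expanding the powers, and using Lemma~\ref{L:llt}$(ii)$ and Lemma~\ref{L:scalar}$(ii)$, we get
\begin{equation}\label{E:v}
 v_n\succeq a_ns_n\succeq(48N)^{-2}e^{-4n/N}s_n\qquad(n>N).
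\end{equation}
By \eqref{E:err} and \eqref{E:v}, we may now fix $N$ so large that $E\succeq-v$. Then $q'-g\succeq g-v$, and hence
\begin{equation}\label{E:h}
 h:=\frac{q'-g}{1-g}\succeq\frac{g-v}{1-g}=v .
\end{equation}
The series $h$ has integer coefficients and no constant term.

\smallskip
\noindent\textbf{Step 3.} \emph{Truncation.} From here on, constants may depend on $N$ and $L$, but not on the large integer $J$. Put
\[
 w:=h_{\le J},\qquad u_1:=(wg)_{>J},\qquad Y:=\Pi\cdot q'_{>J},\qquad u_2:=Y+uw .
\]
The series $w$ and $u_1$ are nonzero polynomials with nonnegative coefficients. Since $\Pi q'=\Pi-p-u$ is a polynomial, for large $J$ so is $Y$, and its terms have degrees in $(J,J+L]$.

Let $|\alpha|=n$ lie in this range. Since $q'$ is bounded on $\mathcal T$, Cauchy's estimate at $x=x(\alpha)$ gives $|q'[\gamma]|\le CR^{-|\gamma|}x^{-\gamma}$ for all $\gamma\le\alpha$. Hence
\[
 |Y[\alpha]|\le Ce^{-5n/N}W(\alpha).
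\]
On the other hand, $u\succeq c\,s_L$ for some $c>0$. So \eqref{E:v}, \eqref{E:h} and Lemma~\ref{L:llt} give
\[
 (uw)[\alpha]=(uh_{n-L})[\alpha]\ge c'n^{-d}e^{-4n/N}W(\alpha).
\]
Therefore $u_2\succeq0$ once $J$ is large.

Truncating $q'-g=h(1-g)$ yields $1-q'_{\le J}=(1-g)(1-w)-u_1$. Since $q=q'_{\le J}+(u+Y)/\Pi$, it follows that
\begin{equation}\label{E:final}
 p=\Pi\cdot\Big[\Big(1-g-\frac u\Pi\Big)(1-w)-u_1-\frac{u_2}{\Pi}\Big].
\end{equation}

\smallskip
\noindent\textbf{Step 4.} \emph{The lift.} Write $\Pi=\prod_{i=1}^k(1-m_i)$ with monomials $m_i$. Take vertices $\mathsf a,\mathsf b,\mathsf d_0,\dots,\mathsf d_k$ and a path
\[
 \mathsf d_0\to\dots\to\mathsf d_k\to\mathsf a\to\mathsf b
\]
of edges of weight $1$. Put loops of weight $g$ at $\mathsf a$, $w$ at $\mathsf b$, and $m_i$ at $\mathsf d_i$ for $i\geq1$. Add edges $\mathsf a\to\mathsf d_0$, $\mathsf b\to\mathsf a$ and $\mathsf b\to\mathsf d_0$, of weights $u$, $u_1$ and $u_2$. This graph is strongly connected. Deleting the $\mathsf d_i$ by (G3) shows that its determinant is \eqref{E:final}.

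Split and subdivide the edges so that each has weight $1$ or a single variable. The matrix of the graph is then $B_0+SZ(z)T$. Here $B_0$ is the nilpotent matrix of the edges of weight $1$, and $S,T$ are the tail and head incidence matrices of the other edges. Thus
\[
 p=\det(I-B_0-SZ(z)T)=\det(I-AZ(z)),\qquad A:=T(I-B_0)^{-1}S .
\]
The matrix $A$ has entries in $\Z_+$, and it is irreducible because the graph is strongly connected. By (P1) at $(1,\dots,1)$, it has only one eigenvalue of maximal modulus, so it is primitive. The matrix $AZ(x)$ is a primitive lift of $p(tx)$.

\smallskip
\noindent\textbf{2)} Lemma~\ref{L:llt} made no use of the signs of the $o_\alpha$. Let $|\alpha|=n\geq n_0$. If $k\geq2$ divides $\alpha$, Cauchy's estimate at $x(\alpha)$ gives $|s_{n/k}[\alpha/k]|\le DW(\alpha)^{1/2}$. So M\"obius inversion of \eqref{E:sn} yields
\[
 n\,o_\alpha\ge n^{-d}W(\alpha)-nD\,W(\alpha)^{1/2}.
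\]
Since $W(\alpha)\ge\theta_0^{-n}$, only finitely many $o_\alpha$ are negative. Multiply $p$ by $(1-z^\alpha)^{-o_\alpha}$ for each of these. The new eigenvalues have modulus at most $\max_i|z_i|\le\theta_0\beta(|z|)$. So the product is strictly Perron with the same $\beta$, and part (1) applies to it.
\end{proof}

We conclude with two remarks on the scope of the theorems.

\begin{remark}\label{Rem:natural}
Let $A_1,\dots,A_d$ be primitive matrices over $\Z_+$ of the same size, at least $2$. Then $\det(I-\sum z_iA_i)$ is strictly Perron. Indeed, (P1) and (P2) follow from the Perron--Frobenius theorem and the positivity of the Perron eigenvectors. Suppose that $\sum z_iA_i$ has spectral radius $\beta(|z|)$. Wielandt's theorem gives a unimodular $\xi$ and a diagonal unitary $\Delta$ such that $z_iA_i=\xi|z_i|\Delta A_i\Delta^{-1}$ for all $i$. Since $A_i$ is primitive, $z_i=\xi|z_i|$. This is (P3).
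\end{remark}

\begin{remark}\label{Rem:beta}
Every $p_\dat$, solvable or not, has nonnegative orbit counts. The reason is that it is a product of series $1-G$ in which $G$ has nonnegative integer coefficients. Moreover, $\chi^kp_\dat$ is realizable for some $k\geq0$. To see this, repeat the proof of Proposition~\ref{P:lift} with a separate copy of $C$ for each cell with $M_{ij}>0$, using the vectors $(KM_{ij}a+N_{ij}a')C^L$ and $C^L(b+b')$. The obstruction in Theorem~\ref{T:undec} therefore lies in the number of components that the zeta function allows on a face. The beta function does not limit that number, so deciding which functions are beta functions would need a different argument.
\end{remark}

\end{document}
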